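\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,bm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\ep{\textsf{E}}
\def\tH{\widetilde{\bm H}}
\def\hG{\widehat{\bm G}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Gaussian approximation for the multi-color generalized Friedman's urn}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhang and Hu proved that the composition and the allocation numbers of a multi-color Friedman's urn with non-homogeneous generating matrices stay almost surely close to a Gaussian process. We give a short proof of their two approximation theorems under the same assumptions. No strong invariance principle is quoted. The driving martingale is interpolated continuously, then stopped and completed on blocks so that its block increments become exactly independent and normal. The urn enters through one linear integral equation, which the limit process also satisfies. The resulting error exponent is explicit and does not depend on the number of colors.

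\bigskip
\noindent{\bf Abbreviated Title:} A short proof of the urn approximation
\end{abstract}

\section{Introduction.}

The generalized Friedman's urn is a basic model of reinforcement. In clinical trials it underlies response-adaptive designs such as the randomized play-the-winner rule of Wei and Durham (1978). There the colors stand for treatments, and inference rests on the fluctuations of the urn and of the numbers of patients on each treatment.

The model has $d\ge2$ colors and a filtration $(\mathscr F_m)$, to which all the sequences below are adapted. The row vector $\bm Y_m$ is the composition after $m$ draws, and $\bm Y_0$ has positive entries. Put $\bm 1=(1,\ldots,1)$, $a_m=\bm Y_m\bm 1'$ and $\bm p_m=\bm Y_m/a_m$. It is part of the model that $\bm p_m$ is a probability vector. The $m$th draw is recorded as a coordinate vector $\bm X_m$ with $\ep[\bm X_m|\mathscr F_{m-1}]=\bm p_{m-1}$. The composition and the allocation numbers are
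\begin{equation}\label{model}
\bm Y_n=\bm Y_0+\sum_{m=1}^n\bm X_m\bm D_m,\qquad \bm N_n=\sum_{m=1}^n\bm X_m .
\end{equation}
The {\bf addition rule} $\bm D_m$ is a random $d\times d$ matrix, conditionally independent of $\bm X_m$ given $\mathscr F_{m-1}$. Its conditional mean $\bm H_m=\ep[\bm D_m|\mathscr F_{m-1}]$ is the {\bf generating matrix}.

Asymptotic normality of $(\bm Y_n,\bm N_n)$ is due to Janson (2004) for homogeneous urns and to Bai and Hu (2005) for non-homogeneous ones. Bai, Hu and Zhang (2002) obtained an almost sure Gaussian approximation of $\bm Y_n$ for two colors. Zhang and Hu (2009) obtained it for $(\bm Y_n,\bm N_n)$ and any number of colors, and Zhang (2016) proved a version for stochastic approximation algorithms. The last two proofs compare the limit process with a discrete recursion, and both take the Gaussian coupling from the strong approximation theorem for vector martingales of Zhang (2004). The usual way to such a theorem is to estimate how far the conditional law of a block sum is from a normal law, and then to convert the estimate into a coupling; see Berkes and Philipp (1979), Eberlein (1986) and Monrad and Philipp (1991).

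This paper proves the theorems of Zhang and Hu from textbook facts, with two simplifications. First, no distance between laws is estimated. A {\em continuous} martingale with a non-random quadratic variation at a given time is exactly normal at that time, and a small modification puts each block in this situation. Second, the limit process is never discretized. Viewed as a step function, the urn satisfies the same integral equation as its limit, and one variation of constants formula gives all the error bounds.

Several ingredients are borrowed. The martingale decomposition of the urn and the two-pass bound on its remainder follow Zhang and Hu (2009). Continuous interpolation of martingales goes back to Heath (1977), and Eldan, Mikulincer and Zhai (2020) use continuous embeddings to compare sums of independent vectors with normal vectors. Stopping a martingale and completing its variance is a classical device, as in Bolthausen (1982). The matrix form used here, with a margin added to the target covariance, appears in Belloni and Oliveira (2018) and in Cattaneo, Masini and Underwood (2025). Those two papers work in discrete time, where the completed sum is only approximately normal and a Lindeberg argument must follow. Interpolating before completing removes that step.

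Section 2 states the approximation theorems. Section 3 treats the limit processes, Section 4 records some consequences, and Section 5 proves the theorems. Vectors are rows, a prime denotes transposition, and $\|\cdot\|$ is the Euclidean or operator norm. We write $\log x=\ln(e\vee x)$ and $x^{\bm A}=\exp(\bm A\ln x)$. For random quantities, the symbols $O$ and $o$ are meant almost surely. An estimate containing $\delta$ is asserted for every $\delta>0$.

\section{Strong approximation.}

The assumptions are those of Zhang and Hu (2009), with their normalization of the row sums.

\begin{assumption}\label{A1}
There are a number $\tau\ge0$ and a non-random matrix $\bm H$, with non-negative off-diagonal entries and $\bm H\bm 1'=\bm 1'$, such that
$$\sum_{m=1}^n\|\bm H_m-\bm H\|=o(n^{1/2-\tau})\quad a.s.$$
\end{assumption}

\begin{assumption}\label{A2}
Let $\bm V_{mq}$ be the covariance matrix of the $q$th row of $\bm D_m$ given $\mathscr F_{m-1}$. There are $0<\epsilon<1/2$ and non-random non-negative definite matrices $\bm V_1,\ldots,\bm V_d$ such that
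$$\sup_m\ep\|\bm D_m\|^{2+\epsilon}<\infty,\qquad
\sum_{m=1}^n\bm V_{mq}=n\bm V_q+o(n^{1-\epsilon})\quad a.s.,\quad q=1,\ldots,d.$$
\end{assumption}

List the eigenvalues of $\bm H$, with multiplicity, as $1,\lambda_2,\ldots,\lambda_d$. Let $\rho=\max_{j\ge2}\mathrm{Re}\,\lambda_j$, and let $\nu$ be the largest order of a Jordan block whose eigenvalue has real part $\rho$. We always suppose $\rho\le1/2$. The eigenvalue $1$ is then simple, and the Markov generator $\bm H-\bm I$ has a unique stationary distribution $\bm v$. Put
$$\bm Q=\bm I-\bm 1'\bm v,\quad \tH=\bm H-\bm 1'\bm v,\quad
\bm\Sigma_1=\mathrm{diag}(\bm v)-\bm v'\bm v,\quad \bm\Sigma_2=\sum_{q=1}^dv_q\bm V_q .$$
Then $\bm v\bm H=\bm v$, $\bm v\bm Q=\bm 0$ and $\tH=\bm H\bm Q=\bm Q\bm H$. In particular, $\tH$ commutes with $\bm H$.

Given independent standard $d$-dimensional Brownian motions $\bm B_1$ and $\bm B_2$, let $\bm W_i(t)=\bm B_i(t)\bm\Sigma_i^{1/2}$. The limit processes are
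\begin{equation}\label{G}
\bm G_i(t)=\int_0^t d\bm W_i(s)\,(t/s)^{\tH},\qquad
\hG_i(t)=\int_1^t d\bm W_i(s)\,(t/s)^{\tH},\qquad i=1,2,
\end{equation}
the first being defined when $\rho<1/2$. They are the solutions of $d\bm S=d\bm W_i+\bm S\tH\,dt/t$ used by Zhang and Hu. In both theorems below, $\bm B_1$ and $\bm B_2$ live on the original probability space enlarged by one independent uniform variable.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\rho<1/2$. There are independent standard Brownian motions $\bm B_1,\bm B_2$ such that, whenever $0<\gamma\le\epsilon/16$ and $\gamma<1/2-\rho$,
\begin{align*}
\bm Y_n-n\bm v&=\bm G_1(n)\bm H+\bm G_2(n)+o(n^{1/2-\tau\wedge\gamma})\quad a.s.,\\
\bm N_n-n\bm v&=\bm G_1(n)+\int_0^n\frac{\bm G_2(s)}s\,ds\,\bm Q+o(n^{1/2-\tau\wedge\gamma})\quad a.s.
\end{align*}
\end{theorem}

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold, let $\rho=1/2$, and suppose that
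\begin{equation}\label{crit}
h:=\sum_{m=1}^\infty m^{-1/2}\|\bm H_m-\bm H\|<\infty\quad a.s.
\end{equation}
There are independent standard Brownian motions $\bm B_1,\bm B_2$ such that
\begin{align*}
\bm Y_n-n\bm v&=\hG_1(n)\bm H+\hG_2(n)+O(n^{1/2}\log^{\nu-1}n)\quad a.s.,\\
\bm N_n-n\bm v&=\hG_1(n)+\int_1^n\frac{\hG_2(s)}s\,ds\,\bm Q+O(n^{1/2}\log^{\nu-1}n)\quad a.s.
\end{align*}
Moreover,
\begin{equation}\label{ident}
\Big(\hG_1(t)+\int_1^t\frac{\hG_2(s)}s\,ds\,\bm Q\Big)\bm H
=\hG_1(t)\bm H+\hG_2(t)-\big(\bm W_2(t)-\bm W_2(1)\big).
\end{equation}
\end{theorem}

\begin{remark}\rm
These are Theorems 2.1 and 2.2 of Zhang and Hu (2009), numbered as in the arXiv version. That paper asserts Theorem \ref{T1} for an unspecified $\gamma>0$, obtained from a coupling exponent which may depend on $d$. It prints (\ref{ident}) without the term $\bm W_2(1)$; setting $t=1$ shows that the term is needed.
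\end{remark}

\section{Properties of the limit processes.}

The matrix $\tH$ annihilates $\bm v$ and agrees with $\bm H$ on the invariant subspace $\{\bm x:\bm x\bm 1'=0\}$. Its Jordan form is therefore that of $\bm H$ with the eigenvalue $1$ replaced by $0$. Hence, for $x\ge1$,
\begin{equation}\label{power}
\|x^{\tH}\|\le C_\kappa x^\kappa\ \text{ if }\kappa>\rho\vee0,\qquad
\|x^{\tH}\|\le Cx^{1/2}\log^{\nu-1}x\ \text{ if }\rho=1/2 .
\end{equation}

\begin{lemma}\label{L}
Let $\bm f$ and $\bm x$ be measurable and locally bounded on $[1,\infty)$, with
$$\bm x(t)=\bm f(t)+\int_1^t\bm x(s)\tH\,\frac{ds}s .$$
\begin{itemize}
\item[\rm(i)] If $\alpha>\rho\vee0$ and $\bm f(t)=o(t^\alpha)$, then $\bm x(t)=o(t^\alpha)$.
\item[\rm(ii)] If $\rho=1/2$, $\bm f(t)=O(t^{1/2})$ and $\int_1^\infty\|\bm f(s)\|s^{-3/2}ds<\infty$, then $\bm x(t)=O(t^{1/2}\log^{\nu-1}t)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} The function $(\bm x(t)-\bm f(t))t^{-\tH}$ is locally absolutely continuous, vanishes at $1$, and has derivative $\bm f(t)\tH t^{-\tH}/t$ almost everywhere. Thus
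\begin{equation}\label{voc}
\bm x(t)=\bm f(t)+\int_1^t\bm f(s)\tH(t/s)^{\tH}\,\frac{ds}s .
\end{equation}
For (i), use (\ref{power}) with $\rho\vee0<\kappa<\alpha$: the integral is $t^\kappa\int_1^to(s^{\alpha-\kappa-1})ds=o(t^\alpha)$. For (ii), its norm is at most $Ct^{1/2}(\log t)^{\nu-1}\int_1^\infty\|\bm f(s)\|s^{-3/2}ds$. \qed

\begin{proposition}\label{P}
Let $\bm S_i=\hG_i$, or let $\rho<1/2$ and $\bm S_i=\bm G_i$. Then
\begin{equation}\label{SDE}
\bm S_i(t)=\bm S_i(1)+\bm W_i(t)-\bm W_i(1)+\int_1^t\bm S_i(s)\tH\,\frac{ds}s,\qquad t\ge1 .
\end{equation}
In the second case, $\int_0^1\|\bm G_i(s)\|\,ds/s<\infty$ a.s.
\end{proposition}

\noindent{\bf Proof.} If $\rho<1/2$, then (\ref{power}) with $\kappa<1/2$ gives $\int_0^t\|(t/s)^{\tH}\|^2ds\le Ct$. So $\bm G_i$ is well defined and $\ep\|\bm G_i(t)\|\le Ct^{1/2}$, which yields the last assertion. In both cases $\bm S_i(t)=\bm U(t)t^{\tH}$ with $d\bm U(t)=d\bm W_i(t)\,t^{-\tH}$, and the product rule gives (\ref{SDE}). \qed

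\section{Applications.}

Limit theorems for the urn can be read off from the Gaussian process. We recall two such consequences from Zhang and Hu (2009); they are not used in Section 5.

\begin{theorem}
Under the hypotheses of Theorem \ref{T1}, the vector $\bm Z_n=(\bm Y_n-n\bm v,\bm N_n-n\bm v)$ is $O((n\log\log n)^{1/2})$ a.s., and $n^{-1/2}\bm Z_n$ converges in law to the centered normal vector
$$\Big(\bm G_1(1)\bm H+\bm G_2(1),\ \bm G_1(1)+\int_0^1\frac{\bm G_2(s)}s\,ds\,\bm Q\Big).$$
\end{theorem}

\noindent{\bf Proof.} The errors in Theorem \ref{T1} are $o(n^{1/2})$. By Brownian scaling, the Gaussian terms there, divided by $n^{1/2}$, have the displayed law for every $n$. Next apply (\ref{voc}) to (\ref{SDE}), with $\kappa<1/2$ in (\ref{power}). The law of the iterated logarithm for $\bm W_i$ then shows that $\bm G_i(t)$, and hence $\int_0^t\bm G_i(s)ds/s$, is $O((t\log\log t)^{1/2})$. \qed

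\section{Proof of the approximation theorems.}

We use the following standard facts.
\begin{itemize}
\item[(F1)] {\em Transfer} (Kallenberg, 2002, Theorem 6.10). Let $\xi,\eta$ be random elements of Polish spaces. There is a measurable map $\varphi$ such that $(\xi^*,\varphi(\xi^*,U))$ has the law of $(\xi,\eta)$ whenever $\xi^*$ has the law of $\xi$ and $U$ is uniform on $[0,1]$ and independent of $\xi^*$.

\item[(F2)] {\em Strong law} (Hall and Heyde, 1980, Theorem 2.18). If martingale differences are bounded in $L^q$, where $1<q\le2$, then their partial sums are $o(n^\alpha)$ a.s.\ for every $\alpha>1/q$.

\item[(F3)] {\em Stochastic calculus} (Revuz and Yor, 1999, Chapters IV and V). Every martingale of a Brownian filtration has a continuous version. If $L$ is a continuous local martingale with $L_0=0$, then $\exp(\mathrm iL+\frac12\langle L\rangle)$ is a local martingale. Also, for each $q>0$, the quantities $\ep\sup_{s\le t}|L_s|^q$ and $\ep\langle L\rangle_t^{q/2}$ agree up to factors depending only on $q$ (Burkholder--Davis--Gundy).

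\item[(F4)] If $\sup_k\ep|\xi_k|^q<\infty$ for every $q>0$, then $\xi_k=o(k^\delta)$ a.s. This follows from Markov's inequality and the Borel--Cantelli lemma.
\end{itemize}
We first construct the Gaussian coupling for a general martingale.

\begin{proposition}\label{coupling}
Let $\bm M_n=\sum_{m=1}^n\bm\eta_m$ be an $(\mathscr F_n)$-martingale in $\mathbb R^l$. Suppose that, for some $0<\epsilon<1/2$ and some non-random matrix $\bm\Lambda$,
$$\sup_m\ep\|\bm\eta_m\|^{2+\epsilon}<\infty,\qquad
\sum_{m=1}^n\ep[\bm\eta_m'\bm\eta_m|\mathscr F_{m-1}]=n\bm\Lambda+O(n^{1-\epsilon})\quad a.s.$$
After adjoining an independent uniform variable, one can define a standard Brownian motion $\bm B$ in $\mathbb R^l$ such that
$$\bm M_{\lfloor t\rfloor}-\bm B_t\bm\Lambda^{1/2}=o(t^{1/2-\epsilon/16})\quad a.s.$$
\end{proposition}

\noindent{\bf Proof.} Since $\epsilon<1/2$, there is an integer $b$ with $3+6/\epsilon<b<8/\epsilon$. Put $q=1+\epsilon/2$, so that $1-3/b>1/q>1-\epsilon$. By (F2),
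\begin{equation}\label{opt}
\sum_{m=1}^n\bm\eta_m'\bm\eta_m=n\bm\Lambda+o(n^{1-3/b}).
\end{equation}
This property depends only on the law of the sequence $(\bm\eta_m)$. By (F1), it suffices to construct $\bm B$ for one copy of that sequence, on a space of our choice.

\medskip
{\em Step 1: interpolation.} Let $\beta$ be a scalar Brownian motion with augmented filtration $(\mathscr G_t)$. Let $U_m=\Phi(\beta_m-\beta_{m-1})$, where $\Phi$ is the standard normal distribution function. Using (F1) recursively, realize the sequence as $\bm\eta_m=\varphi_m(\bm\eta_1,\ldots,\bm\eta_{m-1},U_m)$. As $U_m$ is independent of $\mathscr G_{m-1}$,
$$\ep[\bm\eta_m|\mathscr G_{m-1}]=\ep[\bm\eta_m|\bm\eta_1,\ldots,\bm\eta_{m-1}]=\bm 0 .$$
So the formula $\bm M_t=\ep[\bm M_n|\mathscr G_t]$, $t\le n$, extends $(\bm M_n)$ to a continuous martingale. Let $\bm A_t$ be its quadratic variation matrix. The matrices $\bm\eta_m'\bm\eta_m-(\bm A_m-\bm A_{m-1})$ are $(\mathscr G_m)$-martingale differences. They are bounded in $L^q$, because (F3) and Doob's inequality give $\ep\|\bm A_m-\bm A_{m-1}\|^q\le C\ep\|\bm\eta_m\|^{2+\epsilon}$. By (F2) and (\ref{opt}),
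\begin{equation}\label{bracket}
\bm A_n=n\bm\Lambda+o(n^{1-3/b}).
\end{equation}

{\em Step 2: exactly normal blocks.} For $k\ge1$, put
$$t_k=k^b,\qquad \bm C_k=(t_{k+1}-t_k)\bm\Lambda+k^{b-3}\bm I .$$
Let $\sigma_k$ be the first $t\in[t_k,t_{k+1}]$ at which $\bm C_k-(\bm A_t-\bm A_{t_k})$ is singular, with $\sigma_k=t_{k+1}$ if there is none. By continuity, the matrix
$$\bm R_k=\bm C_k-(\bm A_{\sigma_k}-\bm A_{t_k})$$
is non-negative definite. By (\ref{bracket}), $\bm C_k-(\bm A_{t_{k+1}}-\bm A_{t_k})=k^{b-3}(\bm I+o(1))$. Since $\bm A_t$ is non-decreasing in the order of symmetric matrices, almost surely
\begin{equation}\label{nostop}
\sigma_k=t_{k+1}\ \text{ for all large }k,\qquad \bm R_k=O(k^{b-3}).
\end{equation}
Take i.i.d.\ standard normal vectors $\bm g_k$, independent of $\beta$, and set
$$\bm\zeta_k=\bm M_{\sigma_k}-\bm M_{t_k}+\bm g_k\bm R_k^{1/2}.$$
For $\bm u\in\mathbb R^l$, the variable
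$$\mathcal E_k=\exp\big\{\mathrm i(\bm M_{\sigma_k}-\bm M_{t_k})\bm u'+\tfrac12\bm u(\bm A_{\sigma_k}-\bm A_{t_k})\bm u'\big\}$$
is the final value of a stopped exponential local martingale, which starts from $1$ at time $t_k$ and is bounded by $\exp(\frac12\bm u\bm C_k\bm u')$. Hence $\ep[\mathcal E_k|\mathscr G_{t_k}]=1$. Integrating out $\bm g_k$ first, we get
$$\ep\big[e^{\mathrm i\bm\zeta_k\bm u'}\big|\mathscr G_{t_k},\bm g_1,\ldots,\bm g_{k-1}\big]
=\ep\big[\mathcal E_k\,e^{-\bm u\bm C_k\bm u'/2}\big|\mathscr G_{t_k}\big]=e^{-\bm u\bm C_k\bm u'/2}.$$
The conditioning field determines $\bm\zeta_1,\ldots,\bm\zeta_{k-1}$. Therefore the $\bm\zeta_k$ are independent, with laws $N(\bm 0,\bm C_k)$.

\medskip
{\em Step 3: the Brownian motion.} Let $\bm W=\bm B\bm\Lambda^{1/2}$ for a standard Brownian motion $\bm B$, and let $\bm g_k^*$ be i.i.d.\ standard normal vectors independent of $\bm B$. The two sides of
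$$\bm\zeta_k=\bm W_{t_{k+1}}-\bm W_{t_k}+k^{(b-3)/2}\bm g_k^*,\qquad k\ge1,$$
have the same law as sequences. By (F1), we may define $\bm B$ and $(\bm g_k^*)$ on an extension of our space so that they are equal a.s. By (\ref{nostop}) and (F4), for large $k$ the increment of $\bm M-\bm W$ over $[t_k,t_{k+1}]$ is
$$k^{(b-3)/2}\bm g_k^*-\bm g_k\bm R_k^{1/2}=o(k^{(b-3)/2+\delta}).$$
Summing gives $\bm M_{t_k}-\bm W_{t_k}=o(k^{(b-1)/2+\delta})$.

The quadratic variations of $\bm M$ on $[t_k,\sigma_k]$ and of $\bm W$ on $[t_k,t_{k+1}]$ are at most the non-random matrix $\bm C_k=O(k^{b-1})$. By (F3), the variables
$$k^{-(b-1)/2}\Big(\sup_{t_k\le t\le\sigma_k}\|\bm M_t-\bm M_{t_k}\|+\sup_{t_k\le t\le t_{k+1}}\|\bm W_t-\bm W_{t_k}\|\Big)$$
have bounded moments of every order, so they are $o(k^\delta)$ by (F4). If $t_k\le t<t_{k+1}$, then $\lfloor t\rfloor$ lies in the same block. Using (\ref{nostop}) again,
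$$\bm M_{\lfloor t\rfloor}-\bm W_t=o(k^{(b-1)/2+\delta})=o(t^{1/2-1/(2b)+\delta}).$$
Since $1/(2b)>\epsilon/16$, the proposition follows. \qed

We now turn to the urn. For real $t\ge1$, put $\bm p_t=\bm p_{\lfloor t\rfloor}$, $a_t=a_{\lfloor t\rfloor}$ and
\begin{gather*}
\bm y(t)=\bm Y_{\lfloor t\rfloor}-t\bm v,\qquad \bm z(t)=\bm N_{\lfloor t\rfloor}-t\bm v,\qquad
\bm K(t)=\sum_{m\le t}\bm X_m(\bm H_m-\bm H),\\
\bm M_1(t)=\sum_{m\le t}(\bm X_m-\bm p_{m-1}),\qquad \bm M_2(t)=\sum_{m\le t}\bm X_m(\bm D_m-\bm H_m).
\end{gather*}
Here $\bm M_1$ and $\bm M_2$ are martingales with differences bounded in $L^{2+\epsilon}$. So $\bm M_i(t)=o(t^{1/2+\delta})$ by (F2), while $\bm K(t)=o(t^{1/2-\tau})$ by Assumption \ref{A1}.

\begin{proposition}\label{urn}
Under Assumptions \ref{A1} and \ref{A2}, with $\rho\le1/2$, we have $\bm p_t-\bm v=o(t^{-1/2+\delta})$ and
\begin{align}
\bm z(t)&=\bm M_1(t)+\bm r(t)+\int_1^t\bm y(s)\bm Q\,\frac{ds}s,\label{z}\\
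\bm y(t)&=\bm Y_0+\bm M_1(t)\bm H+\bm M_2(t)+\bm K(t)+\bm r(t)\bm H+\int_1^t\bm y(s)\tH\,\frac{ds}s,\label{y}
\end{align}
where $\bm r(t)=o(t^\delta)$.
\end{proposition}

\noindent{\bf Proof.} From (\ref{model}) and $\bm v\bm H=\bm v$,
\begin{equation}\label{basic}
\bm y(t)=\bm Y_0+\bm z(t)\bm H+\bm M_2(t)+\bm K(t),\qquad
\bm z(t)=\bm M_1(t)+\int_1^t(\bm p_s-\bm v)\,ds+O(1).
\end{equation}
Since $\bm y(t)\bm Q=a_t(\bm p_t-\bm v)$, we also have
\begin{equation}\label{p}
\bm p_t-\bm v=\frac{\bm y(t)\bm Q}t-\frac{a_t-t}t(\bm p_t-\bm v).
\end{equation}
Define $\bm r$ by (\ref{z}). Then (\ref{basic}) gives (\ref{y}), and (\ref{basic}) with (\ref{p}) gives
\begin{equation}\label{r}
\|\bm r(t)\|\le C+\int_1^t|a_s-s|\,\|\bm p_s-\bm v\|\,\frac{ds}s .
\end{equation}
Multiply the first identity of (\ref{basic}) by $\bm 1'$. As $\bm z(t)\bm H\bm 1'=\lfloor t\rfloor-t$, this shows that $a_t-t=o(t^{1/2+\delta})$. Because $\bm p_s$ is bounded, (\ref{r}) yields $\bm r(t)=o(t^{1/2+\delta})$. Lemma \ref{L}(i), applied to (\ref{y}), gives $\bm y(t)=o(t^{1/2+\delta})$. Hence $\bm p_t-\bm v=o(t^{-1/2+\delta})$ by (\ref{p}), and a second use of (\ref{r}) gives $\bm r(t)=o(t^\delta)$. \qed

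\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.} By the conditional independence of $\bm X_m$ and $\bm D_m$, the $m$th difference of $(\bm M_1,\bm M_2)$ has conditional covariance matrix
$$\begin{pmatrix}\mathrm{diag}(\bm p_{m-1})-\bm p_{m-1}'\bm p_{m-1}&\bm 0\\ \bm 0&\sum_qp_{m-1,q}\bm V_{mq}\end{pmatrix}.$$
Let $w_m=1+\sum_q\|\bm V_{mq}\|$. The means $\ep w_m$ are bounded, so $\sum_mm^{-1-\delta}w_m<\infty$ a.s. By Proposition \ref{urn}, replacing $\bm p_{m-1}$ by $\bm v$ changes the sum of the first $n$ covariance matrices by
$$O\Big(\sum_{m\le n}m^{-1/2+\delta}w_m\Big)=O(n^{1/2+2\delta}),$$
which is $O(n^{1-\epsilon})$ for small $\delta$. In view of Assumption \ref{A2}, Proposition \ref{coupling} applies with $\bm\Lambda=\mathrm{diag}(\bm\Sigma_1,\bm\Sigma_2)$. Writing $\bm B=(\bm B_1,\bm B_2)$, we obtain independent standard Brownian motions with
$$\bm M_i(t)-\bm W_i(t)=o(t^{1/2-\epsilon/16}),\qquad i=1,2.$$

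Let $\bm S_i=\bm G_i$ if $\rho<1/2$ and $\bm S_i=\hG_i$ if $\rho=1/2$. Put $\bm e(t)=\bm y(t)-\bm S_1(t)\bm H-\bm S_2(t)$. Subtract the equations (\ref{SDE}) from (\ref{y}), the first after multiplication by $\bm H$. Since $\bm H$ and $\tH$ commute,
\begin{equation}\label{e}
\bm e(t)=\bm f(t)+\int_1^t\bm e(s)\tH\,\frac{ds}s,\qquad \bm f(t)=\bm K(t)+o(t^{1/2-\epsilon/16}),
\end{equation}
with $\bm f$ locally bounded. Next substitute $\bm y=\bm S_1\bm H+\bm S_2+\bm e$ in (\ref{z}). Using $\bm H\bm Q=\tH$ and (\ref{SDE}) for $\bm S_1$, we find
\begin{equation}\label{zz}
\bm z(t)=\bm S_1(t)+\int_1^t\frac{\bm S_2(s)}s\,ds\,\bm Q+\int_1^t\frac{\bm e(s)}s\,ds\,\bm Q+o(t^{1/2-\epsilon/16}).
\end{equation}

Suppose $\rho<1/2$, and put $\alpha=1/2-\tau\wedge\gamma$. Then $\alpha>\rho\vee0$ and $\bm f(t)=o(t^\alpha)$. By Lemma \ref{L}(i), $\bm e(t)=o(t^\alpha)$, and so $\int_1^t\bm e(s)ds/s=o(t^\alpha)$ as well. By Proposition \ref{P}, starting the first integral of (\ref{zz}) at $0$ adds only a finite random constant. This proves Theorem \ref{T1}.

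Suppose $\rho=1/2$. By (\ref{crit}),
$$\|\bm K(t)\|\le ht^{1/2},\qquad
\int_1^\infty\frac{\|\bm K(s)\|}{s^{3/2}}\,ds\le\sum_{m=1}^\infty\|\bm H_m-\bm H\|\int_m^\infty\frac{ds}{s^{3/2}}=2h .$$
So Lemma \ref{L}(ii) applies to (\ref{e}). It shows that $\bm e(t)$, and hence $\int_1^t\bm e(s)ds/s$, is $O(t^{1/2}\log^{\nu-1}t)$. With (\ref{zz}), this gives both approximations in Theorem \ref{T2}. Finally, (\ref{ident}) is equation (\ref{SDE}) for $\hG_2$, because $\bm Q\bm H=\tH$ and $\hG_2(1)=\bm 0$. \qed

\begin{center}REFERENCES\end{center}
{\small
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}
\item Bai, Z. D. and Hu, F. (2005). Asymptotics in randomized urn models. {\em Ann. Appl. Probab.} {\bf 15} 914--940.
\item Bai, Z. D., Hu, F. and Zhang, L. X. (2002). Gaussian approximation theorems for urn models and their applications. {\em Ann. Appl. Probab.} {\bf 12} 1149--1173.
\item Belloni, A. and Oliveira, R. I. (2018). A high dimensional central limit theorem for martingales, with applications to context tree models. arXiv:1809.02741.
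\item Berkes, I. and Philipp, W. (1979). Approximation theorems for independent and weakly dependent random vectors. {\em Ann. Probab.} {\bf 7} 29--54.
\item Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. {\em Ann. Probab.} {\bf 10} 672--688.
\item Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2025). Yurinskii's coupling for martingales. {\em Ann. Statist.} {\bf 53}. arXiv:2210.00362.
\item Eberlein, E. (1986). On strong invariance principles under dependence assumptions. {\em Ann. Probab.} {\bf 14} 260--270.
\item Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. {\em Ann. Probab.} {\bf 48} 2494--2524.
\item Hall, P. and Heyde, C. C. (1980). {\em Martingale Limit Theory and Its Application}. Academic Press, New York.
\item Heath, D. (1977). Interpolation of martingales. {\em Ann. Probab.} {\bf 5} 804--806.
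\item Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized P\'olya urns. {\em Stochastic Process. Appl.} {\bf 110} 177--245.
\item Kallenberg, O. (2002). {\em Foundations of Modern Probability}, 2nd ed. Springer, New York.
\item Monrad, D. and Philipp, W. (1991). Nearby variables with nearby conditional laws and a strong approximation theorem for Hilbert space valued martingales. {\em Probab. Theory Related Fields} {\bf 88} 381--404.
\item Revuz, D. and Yor, M. (1999). {\em Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.
\item Wei, L. J. and Durham, S. (1978). The randomized play-the-winner rule in medical trials. {\em J. Amer. Statist. Assoc.} {\bf 73} 840--843.
\item Zhang, L. X. (2004). Strong approximations of martingale vectors and their applications in Markov-chain adaptive designs. {\em Acta Math. Appl. Sin. Engl. Ser.} {\bf 20} 337--352.
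\item Zhang, L. X. (2016). Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. {\em Ann. Appl. Probab.} {\bf 26} 3630--3658.
\item Zhang, L. X. and Hu, F. (2009). The Gaussian approximation for multi-color generalized Friedman's urn model. {\em Sci. China Ser. A} {\bf 52} 1305--1326. arXiv:0812.3697.
\end{list}}

\end{document}
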